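\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ad}{Ad}

\title{Meridian Traces of $SU(2)$ Representations of Satellite Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kronheimer and Mrowka proved that every nontrivial knot group has an irreducible $SU(2)$ representation in which the meridian has eigenvalues $e^{\pm i\pi/2}$. For a satellite knot of winding number $w\geq 1$, we prove that the eigenvalues $e^{\pm i\theta}$ occur for every $\theta\in[\frac{\pi}{2w},\pi-\frac{\pi}{2w}]$, whatever the pattern and the nontrivial companion may be. When $w\geq2$, it follows that every cyclic branched cover of degree at least three has an irreducible $SU(2)$ representation.
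\end{abstract}

\maketitle

\section{Introduction}

\begin{defi}
The \emph{angle} of an element of $SU(2)$ is the number $\theta\in[0,\pi]$ for which its trace is $2\cos\theta$. For a knot $K\subset S^3$, let $\Theta(K)$ be the set of angles taken by the meridian under irreducible representations $\pi_1(S^3-K)\to SU(2)$.
\end{defi}

\begin{defi}
Let $P$ be a knot in the solid torus $V=S^1\times D^2$ and let $J\subset S^3$ be a nontrivial knot. Identify $V$ with a tubular neighborhood of $J$ by the zero framing. The image $P(J)$ of $P$ is the \emph{satellite} with pattern $P$ and companion $J$. Its \emph{winding number} $w\geq0$ is the absolute value of $[P]\in H_1(V)=\Z$.
\end{defi}

Multiplying a representation by the nontrivial homomorphism to $\{\pm1\}$ shows that $\Theta(K)$ is symmetric about $\frac\pi2$. The center of symmetry always belongs to it.

\begin{thm}[Kronheimer, Mrowka {\cite[Corollary 7.17]{KM2}}]\label{traceless}
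If $K$ is nontrivial, then $\frac\pi2\in\Theta(K)$.
\end{thm}

This gives a non-abelian $SO(3)$ representation in which the meridian has order two, and hence a gauge-theoretic proof of the Smith conjecture for involutions. Meridians of odd order require other angles. For the simplest knots, plenty of them are available \cite{Burde,Klassen}.

\begin{ex}\label{basic}
For the $(p,q)$-torus knot with $p,q\geq2$, we have $\Theta=(\frac{\pi}{pq},\pi-\frac{\pi}{pq})$. For the figure-eight knot, $\Theta=[\frac\pi3,\frac{2\pi}3]$.
\end{ex}

The main general source of further angles is the Tristram--Levine signature $\sigma_K$.

\begin{thm}[Herald \cite{Herald}; Heusener, Kroll \cite{HK}]\label{signature}
If $\Delta_K(e^{2i\theta})\neq0$ and $\sigma_K(e^{2i\theta})\neq0$, then $\theta\in\Theta(K)$.
\end{thm}

Sivek and Zentner \cite{SZ} showed that $\Theta(K)$ contains a neighborhood of $\frac\pi2$ when $K$ is a nontrivial small knot, with no estimate of its size. These results lead to the following question.

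\begin{que}\label{question}
Is there an interval around $\frac\pi2$, of positive length and independent of $K$, which lies in $\Theta(K)$ for all nontrivial knots $K$?
\end{que}

A representation of the companion of a satellite extends over the pattern by an abelian representation (see \cite[Section 10]{SZ} and Lemma \ref{extension} below). Together with Theorem \ref{traceless}, this supplies only finitely many angles. Our main theorem answers Question \ref{question} for all satellites of winding number at least two.

\begin{thm}\label{main}
If $K$ is a satellite knot of winding number $w\geq1$, then
$$\Big[\frac{\pi}{2w},\ \pi-\frac{\pi}{2w}\Big]\subset\Theta(K).$$
In particular, $[\frac\pi4,\frac{3\pi}4]\subset\Theta(K)$ whenever $w\geq2$.
\end{thm}

The case $w=1$ is contained in Theorem \ref{traceless}. The pattern need not be a braid, and $e^{2i\theta}$ is allowed to be a root of $\Delta_K$. The theorem also covers satellites with $\Delta_K=1$, about which Theorem \ref{signature} says nothing.

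Write $\Sigma_d(K)$ for the $d$-fold cyclic branched cover of $K$.

\begin{cor}\label{covers}
Let $K$ be a satellite knot of winding number $w\geq2$, with meridian $\mu$, and let $d\geq3$.
\begin{itemize}
\item The group $\pi_1(S^3-K)/\langle\!\langle\mu^d\rangle\!\rangle$ has a non-abelian $SO(3)$ representation.
\item The group $\pi_1(\Sigma_d(K))$ has an irreducible $SU(2)$ representation.
\end{itemize}
\end{cor}

\begin{rmk}
Lidman, Pinz\'on-Caicedo and Zentner \cite{LPZ} proved that cyclic branched covers of prime satellites have nontrivial $SU(2)$ representations. Their argument gives irreducible ones when the cover is a homology sphere. Ghosh, Li and Pinz\'on-Caicedo \cite{GLP} treat further homology sphere covers. Corollary \ref{covers} has no homological hypothesis, and its representations come from the knot group.
\end{rmk}

\begin{cor}\label{fibered}
Suppose that $\theta\in[\frac\pi4,\frac{3\pi}4]$ lies in $\Theta(K)$ for every hyperbolic fibered knot $K$. Then it lies in $\Theta(K)$ for every nontrivial fibered knot.
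\end{cor}

The endpoint $\frac{\pi}{2w}$ in Theorem \ref{main} is within a factor $\frac32$ of the best possible one.

\begin{ex}\label{sharp}
If $K$ is the $(w,1)$-cable of the figure-eight knot, then $\Theta(K)$ contains no angle smaller than $\frac{\pi}{3w}$.
\end{ex}

\begin{rmk}
We do not settle Question \ref{question} for hyperbolic knots or for winding numbers $0$ and $1$. Our proof needs the companion torus, and the intersection number on which it rests vanishes when $w\leq1$.
\end{rmk}

Section 2 recalls the path of representations that gauge theory provides for the companion, and sets up an intersection number for the pattern. Section 3 computes this number and deduces the results above.

\section{Preliminaries}

We regard $SU(2)$ as the unit quaternions. An element of angle $a$ has the form $e^{a\mathbf v}$, where $\mathbf v$ is a unit imaginary quaternion. The group $SO(3)$ acts on tuples of elements by simultaneous conjugation. A tuple is \emph{reducible} if its entries commute. Otherwise it is \emph{irreducible}, and its stabilizer is trivial.

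We begin with the companion $J$, whose meridian and longitude we denote by $\mu_J$ and $\lambda_J$.

\begin{defi}
Let $R_J\subset\R^2$ consist of the points $(\tau,\eta)$ for which some representation $\rho:\pi_1(S^3-J)\to SU(2)$ has $\rho(\mu_J)=e^{i\tau}$ and $\rho(\lambda_J)=e^{i\eta}$.
\end{defi}

\begin{lem}[see J. Lin {\cite[Lemma 2.8]{JLin}}]\label{symmetry}
The set $R_J$ is invariant under $(\tau,\eta)\mapsto(\pi-\tau,-\eta)$. A representation which realizes a point with $\eta\notin2\pi\Z$ is irreducible.
\end{lem}

\begin{proof}
For the first claim, multiply $\rho$ by the nontrivial homomorphism to $\{\pm1\}$ and conjugate by the quaternion $j$. For the second, an abelian representation kills $\lambda_J$.
\end{proof}

\begin{thm}[Zentner {\cite[Theorem 7.1]{Zentner}}; see {\cite[Corollary 2.5]{SZ}}]\label{path}
If $J$ is nontrivial, then $R_J\cap([0,\pi]\times[0,2\pi])$ contains a continuous path from the line $\eta=0$ to the line $\eta=2\pi$.
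\end{thm}

\begin{rmk}
This theorem is proved with holonomy perturbations of the Chern--Simons functional, developing the methods of \cite{KM1} and \cite{JLin}. It holds for any choice of orientations of $\mu_J$ and $\lambda_J$, since reversing either curve reflects $R_J$ by $\eta\mapsto2\pi-\eta$. Theorems \ref{traceless} and \ref{path} are the only gauge theory that we use.
\end{rmk}

We now turn to the pattern. Let $W=V-P$. Embed $V$ in $S^3$ in the standard way and let $A$ be the core of the complementary solid torus. Then $\pi_1(W)$ is the group of the link $A\cup P$. In $S^3-P(J)$, the meridian of $A$ is glued to $\lambda_J$ and the preferred longitude of $A$ is glued to $\mu_J$.

By Alexander's theorem for the solid torus \cite{Lambropoulou}, $A\cup P$ is the closure of a braid $\beta$ on strands $0,1,\dots,n$, in which strand $0$ closes up to $A$. The braids that return strand $0$ to its position form the Artin group $B_{1,n}$ of type $B$. It is generated by $T=\sigma_0^2$ and $\sigma_1,\dots,\sigma_{n-1}$, subject to the braid relations among the $\sigma_i$ and
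\begin{equation}\label{relations}
T\sigma_1T\sigma_1=\sigma_1T\sigma_1T,\qquad T\sigma_i=\sigma_iT\quad(i\geq2).
\end{equation}
The braid $\beta$ permutes the strands $1,\dots,n$ by an $n$-cycle. We orient $P$, before braiding it, so that the exponent sum of $T$ in $\beta$ is $w$.

Fix $\theta\in(0,\frac\pi2)$. Let $C\subset SU(2)$ be the $2$-sphere of elements of angle $\theta$, and put $Z=SU(2)\times C^n$. Points of $Z$ are written $z=(l,x)=(l,x_1,\dots,x_n)$.

\begin{defi}
An \emph{admissible pair} $(F,g)$ consists of continuous $SO(3)$-equivariant maps $F:Z\to Z$ and $g:Z\to SU(2)$ such that $F(z)=(l',x')$ satisfies
$$l'=g(z)\,l\,g(z)^{-1},\qquad l'x_1'\cdots x_n'=lx_1\cdots x_n.$$
Pairs are composed by the rule $(F_2,g_2)(F_1,g_1)=(F_2\circ F_1,(g_2\circ F_1)\,g_1)$.
\end{defi}

The Artin action assigns an admissible pair to every element of $B_{1,n}$. On the generators it is given as follows, with the remaining coordinates unchanged:
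\begin{align*}
\sigma_i&:\ (x_i,x_{i+1})\mapsto(x_ix_{i+1}x_i^{-1},\,x_i),& g&=1;\\
T&:\ (l,x_1)\mapsto(plp^{-1},\,px_1p^{-1}),& g&=pl^{-1},\quad\text{where }p=lx_1.
\end{align*}
For a general braid, $g$ is the unique word in the free group on $l,x_1,\dots,x_n$ that conjugates $l$ to $l'$ and has exponent sum zero in $l$. Denote the pair of $\beta$ by $(F_\beta,g_\beta)$.

By Artin's presentation of the group of a closed braid \cite{Birman}, the fixed points of $F_\beta$ are the representations of $\pi_1(W)$ which send the meridian of $P$ into $C$. Here $l$ is the image of the meridian of $A$ and $g_\beta(z)$ is the image of its preferred longitude. We orient $\lambda_J$ and $\mu_J$ to agree with these two curves.

If $z$ is reducible, then $F_\beta$ only permutes the $x_i$, by an $n$-cycle, and $g_\beta(z)=\prod x_i^{k_i}$ with $\sum k_i=w$. Consequently,
\begin{equation}\label{reducible}
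g_\beta(z)=x_1^{\,w}\quad\text{at every reducible fixed point $z$ of }F_\beta.
\end{equation}

We shall find representations by intersecting a graph with a diagonal. This follows X.-S. Lin's construction \cite{XLin} and its versions for links \cite{HS,BC}, except that we also record the longitude $g$ and bend the diagonal along a path. Define
$$\Psi(l,x,g,y)=(glg^{-1})\,y_1\cdots y_n\,x_n^{-1}\cdots x_1^{-1}\,l^{-1}$$
for $(l,x)\in Z$ and $(g,y)\in Y:=SU(2)\times C^n$. Put $E=\Psi^{-1}(1)\subset Z\times Y$. Let $Z^*$ and $E^*$ be the irreducible loci of $Z$ and $E$.

\begin{lem}\label{smooth}
The map $\Psi$ is a submersion along $E^*$. Hence $\bar E=E^*/SO(3)$ is an oriented manifold of dimension $4n$, while $\bar Z=Z^*/SO(3)$ is an oriented manifold of dimension $2n$.
\end{lem}

\begin{proof}
Write $\Psi=h_0h_1\cdots h_{2n}l^{-1}$, where $h_0=glg^{-1}$ and the other $h_k$ are the $y_i$ and the $x_i^{-1}$. Each $h_k$ can be conjugated while the other factors stay fixed; for $k=0$ we do this by varying $g$. The resulting derivatives of $\Psi$ are
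$$\Ad(h_0\cdots h_{k-1})(1-\Ad h_k)\xi,\qquad\xi\in\mathfrak{su}(2).$$
Let $\zeta$ be orthogonal to the image of $d\Psi$. By induction on $k$, it is fixed by every $\Ad h_k$. Since $\Psi=1$, it is fixed by $\Ad l$. The variation $e^{t\xi}l$ of $l$ gives the derivative $(\Ad g-1)\xi$, so $\zeta$ is fixed by $\Ad g$ as well. At an irreducible point this forces $\zeta=0$.

Thus $E^*$ is an oriented manifold of dimension $4n+3$. The compact connected group $SO(3)$ acts freely on $E^*$ and on $Z^*$, which gives the remaining claims.
\end{proof}

Let $f,f':Z\to E$ be continuous equivariant maps whose images meet only inside $E^*$. They induce maps to $\bar E$ from open subsets of $\bar Z$. The coincidence set of the induced maps is compact, because it is the image of the compact set $\{(z,z'):f(z)=f'(z')\}$. There is therefore an oriented intersection number
$$f\cdot f'\in\Z.$$
It vanishes if the images are disjoint. It is unchanged by equivariant homotopies during which the two images meet only inside $E^*$.

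We use two kinds of maps. An admissible pair $(F,g)$, with $F(l,x)=(l',x')$, has the graph
$$\Gamma(l,x)=(l,x,g(l,x),x').$$
The graph of $(F_\beta,g_\beta)$ is denoted by $\Gamma_\beta$. A continuous path $\gamma=(\tau,\eta):[0,\pi]\to\R^2$ with both endpoints in $(\pi\Z)^2$ defines the bent diagonal
$$D_\gamma(e^{a\mathbf v},x)=\big(e^{\eta(a)\mathbf v},\,x,\,e^{\tau(a)\mathbf v},\,x\big),\qquad a\in[0,\pi].$$
The condition on the endpoints makes $D_\gamma$ well defined and continuous at $e^{a\mathbf v}=\pm1$. Both maps are equivariant and take values in $E$.

\begin{lem}\label{coincidence}
Suppose that the admissible pair $(F,g)$ agrees with $(F_\beta,g_\beta)$ on reducible points, and that $\cos\tau\neq\cos w\theta$ everywhere on $\gamma$. If $\Gamma(z)$ lies in the image of $D_\gamma$, then $z=(l,x)$ is an irreducible fixed point of $F$, and $(g(z),l)$ is conjugate to $(e^{i\tau},e^{i\eta})$ for some point $(\tau,\eta)$ of $\gamma$. In particular, $\Gamma\cdot D_\gamma$ is defined.
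\end{lem}

\begin{proof}
We have $x'=x$ and $(g(z),l)=(e^{\tau\mathbf v},e^{\eta\mathbf v})$. These two elements commute, so $l'=l$ and $z$ is fixed by $F$. If $z$ were reducible, taking traces in \eqref{reducible} would give $\cos\tau=\cos w\theta$.
\end{proof}

\section{Proofs of the Theorem and Its Corollaries}

\subsection{Proof of the main theorem}

Let $K=P(J)$ have winding number $w\geq1$. Given $\theta$, let $\psi\in[0,\pi]$ be the angle of $e^{iw\theta}$. We first record the abelian extension mentioned in the introduction, which is valid for every $\theta\in[0,\pi]$.

\begin{lem}\label{extension}
If $\psi\in\Theta(J)$, then $\theta\in\Theta(K)$.
\end{lem}

\begin{proof}
Conjugate the given irreducible representation so that it sends $\mu_J$ to $e^{iw\theta}$ and $\lambda_J$ to some $e^{i\eta}$. The group $H_1(W)$ is free abelian on the meridian $\mu$ of $P$ and on $\lambda_J$, and $\mu_J=w\mu$ in this group. So $\mu\mapsto e^{i\theta}$, $\lambda_J\mapsto e^{i\eta}$ defines a representation of $\pi_1(W)$ which agrees with the given one on the companion torus. The two glue to an irreducible representation of the group of $K$.
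\end{proof}

Now let $0<\theta<\frac\pi2$ as in Section 2. For $\epsilon=\pm1$, define
$$N_\epsilon=\#\Big\{(j,k)\in\Z^2:\ (-1)^{j+k}=\epsilon,\ \ |j-k|<\frac{w\theta}{\pi}<\min(j+k,\,2w-j-k)\Big\}$$
and
$$D_\epsilon(l,x)=(l,x,\epsilon,x).$$
Thus $D_\epsilon$ is the map $D_\gamma$ for the vertical path $\gamma(a)=(\tau_\epsilon,a)$, where $\tau_{1}=0$ and $\tau_{-1}=\pi$. The key point is that its intersection number with $\Gamma_\beta$ depends, up to sign, only on $w$ and $\theta$.

\begin{pro}\label{count}
If $e^{iw\theta}\neq\epsilon$, then $|\Gamma_\beta\cdot D_\epsilon|=N_\epsilon$.
\end{pro}

\begin{proof}
\emph{Step 1: reduction to a standard braid.} For $1\leq i<n$, the braid $\sigma_i^2$ conjugates both $x_i$ and $x_{i+1}$ by $q=x_ix_{i+1}$. The angle of $q$ is at most $2\theta<\pi$. So $q\neq-1$, and $q^u=\exp(u\log q)$ is a continuous equivariant function of $q$ and $u\in\R$. Let $H_{i,u}$ conjugate $x_i$ and $x_{i+1}$ by $q^u$ and fix the other coordinates. (This is a twist flow in the sense of Goldman \cite{Goldman}.) The pair $(H_{i,u},1)$ is admissible, and $H_{i,u}$ fixes all reducible points. As $u$ runs from $0$ to $\pm1$, it joins the identity to the pair of $\sigma_i^{\pm2}$.

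It follows that two braids with the same image in $B_{1,n}/\langle\!\langle\sigma_1^2,\dots,\sigma_{n-1}^2\rangle\!\rangle$ are joined by a homotopy of admissible pairs which is constant on reducible points. By Lemma \ref{coincidence}, we may replace $\beta$ by any braid with the same image without changing $\Gamma_\beta\cdot D_\epsilon$.

By \eqref{relations}, this quotient is the wreath product $\Z^n\rtimes S_n$. Its elements which lie over $n$-cycles and have coordinate sum $w$ form a single conjugacy class. Conjugating a braid does not change its closure. We can therefore choose $\beta$, once and for all, to have the same image as
$$\beta_0=T^w\sigma_1\cdots\sigma_{n-1}.$$
It remains to compute $\Gamma_{\beta_0}\cdot D_\epsilon$. The product $\sigma_1\cdots\sigma_{n-1}$ sends $x$ to $(\tilde x,x_1,\dots,x_{n-1})$, where $\tilde x=(x_1\cdots x_{n-1})x_n(x_1\cdots x_{n-1})^{-1}$. Hence the pair of $\beta_0$ has
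\begin{equation}\label{standard}
g=p^wl^{-w},\qquad x'=(p^w\tilde xp^{-w},x_1,\dots,x_{n-1}),\qquad p=l\tilde x.
\end{equation}

\emph{Step 2: the case $n=1$.} For an irreducible pair $(l,x)$, write $l=e^{\eta\mathbf a}$ and $p=lx=e^{\varphi\mathbf b}$ with $\eta,\varphi\in(0,\pi)$. Since $x=l^{-1}p$, we have
$$\cos\theta=\cos\eta\cos\varphi+\sin\eta\sin\varphi\,\langle\mathbf a,\mathbf b\rangle,\qquad|\langle\mathbf a,\mathbf b\rangle|<1.$$
So the coordinates $(\eta,\varphi)$ identify $\bar Z$ with the open rectangle
$$\Omega=\{(\eta,\varphi):|\eta-\varphi|<\theta<\min(\eta+\varphi,\,2\pi-\eta-\varphi)\}.$$

Consider a point $(l,x,g,y)\in E$ with $(l,x)$ irreducible. The pair $(glg^{-1},y)$ has the same angles and the same product $p$ as $(l,x)$. It therefore equals $c(l,x)c^{-1}$ for an element $c$ which is unique up to sign and commutes with $p$. Then $c^{-1}g$ commutes with $l$. We obtain
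$$g=e^{u\mathbf b}e^{v\mathbf a},\qquad y=e^{u\mathbf b}xe^{-u\mathbf b},$$
where $(u,v)$ is unique modulo the lattice $\Lambda=\{(\pi j,\pi k):j+k\text{ even}\}$. Conversely, every $(u,v)$ gives a point of $E$. This identifies the open part of $\bar E$ lying over $\bar Z$ with the connected manifold $\Omega\times(\R^2/\Lambda)$.

In these coordinates, \eqref{standard} says that $\Gamma_{\beta_0}$ is the graph of
$$(\eta,\varphi)\mapsto(w\varphi,-w\eta),$$
while $D_\epsilon$ is the graph of the constant map $(0,\tau_\epsilon)$. They meet at the points $(\eta,\varphi)=(\frac{\pi j}w,\frac{\pi k}w)\in\Omega$ with $(-1)^{j+k}=\epsilon$. There are $N_\epsilon$ such points. The displayed map has constant Jacobian $w^2$, so all the intersections are transverse and have the same sign.

\emph{Step 3: general $n$.} By \eqref{standard}, an intersection point has $x_1=\dots=x_n=\tilde x$. Call this common value $x_0$. The intersection points are thus in bijection with those of Step 2, and we have only to compare signs. We use a subscript to indicate the number of strands.

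Both $\Gamma_{\beta_0}$ and $D_\epsilon$ are graphs of maps $Z_n\to Y_n$. At an intersection point we have $glg^{-1}=l$ and $y=x$, with $(l,x)$ irreducible. The induction in the proof of Lemma \ref{smooth}, applied to $h_0,\dots,h_n$, shows that $d\Psi:TY_n\to\mathfrak{su}(2)$ is onto. Its kernel $Q_n$ inherits an orientation. The difference of the derivatives of the two maps induces
$$L_n:TZ_n/\mathfrak{so}(3)\longrightarrow Q_n.$$
The intersection in $\bar E$ is transverse exactly when $L_n$ is invertible. In that case its sign is the sign of $\det L_n$, up to a factor that depends only on $n$ and on orientation conventions.

Embed $TZ_1$ in $TZ_n$ diagonally, and embed $TY_1$ in $TY_n$ by setting the variations of $y_2,\dots,y_n$ equal to zero. On $TY_1$, the derivative $d\Psi$ agrees with the one for $n=1$. Hence $Q_1\subset Q_n$ and $Q_n/Q_1=(T_{x_0}C)^{n-1}$. By \eqref{standard}, $L_n$ restricts to $L_1$, and on the quotients it induces
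$$(T_{x_0}C)^n/\text{diagonal}\longrightarrow(T_{x_0}C)^{n-1},\qquad(\xi_1,\dots,\xi_n)\mapsto(\xi_1-\xi_2,\dots,\xi_{n-1}-\xi_n).$$
This is a complex linear isomorphism for the standard complex structure on the sphere $C$, so it preserves orientation. Therefore $L_n$ is invertible and $\det L_n$ has the sign of $\det L_1$. By Step 2, all $N_\epsilon$ signs agree.
\end{proof}

We keep the braid $\beta$ chosen in Step 1. Next we bend $D_\epsilon$ onto the representations of the companion. Put
$$I_{1}=[0,\psi),\qquad I_{-1}=(\psi,\pi].$$

\begin{pro}\label{bend}
Suppose that $N_\epsilon>0$ and that $R_J\cap(I_\epsilon\times\R)$ contains a path $\delta$ from the line $\eta=0$ to one of the lines $\eta=\pm\pi$. Then $\theta\in\Theta(K)$.
\end{pro}

\begin{proof}
Since $I_\epsilon$ is nonempty, it contains $\tau_\epsilon$, and $e^{iw\theta}\neq\epsilon$. Define a path $\gamma$ in three pieces. It goes horizontally from $(\tau_\epsilon,0)$ to the initial point of $\delta$, follows $\delta$, and returns horizontally to $(\tau_\epsilon,\pm\pi)$. Parametrize it by $[0,\pi]$.

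The strip $I_\epsilon\times\R$ is convex, and $\cos\tau\neq\cos w\theta$ on it. So Lemma \ref{coincidence} applies throughout the linear homotopy from $\gamma$ to the path $a\mapsto(\tau_\epsilon,\pm a)$, which fixes the endpoints. The bent diagonal of the latter path is $D_\epsilon$, possibly precomposed with the diffeomorphism $(l,x)\mapsto(l^{-1},x)$. Proposition \ref{count} gives
$$|\Gamma_\beta\cdot D_\gamma|=N_\epsilon>0.$$
By Lemma \ref{coincidence}, there is an irreducible representation $\rho$ of $\pi_1(W)$ whose meridian has angle $\theta$ and which satisfies $\rho(\mu_J)=e^{i\tau}$ and $\rho(\lambda_J)=e^{i\eta}$ at some point $(\tau,\eta)$ of $\gamma$.

If this point lies on $\delta$, then it belongs to $R_J$, so $\rho$ extends over the exterior of $J$. Otherwise it lies on a horizontal piece, and $\rho(\lambda_J)=\pm1$. If the sign is negative, multiply $\rho$ by the character of $H_1(W)$ with $\mu\mapsto1$ and $\lambda_J\mapsto-1$. This preserves irreducibility and the meridian angle. Now $\rho(\lambda_J)=1$, and $\rho$ extends over the exterior of $J$ by an abelian representation. In both cases $\theta\in\Theta(K)$.
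\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The knot $K$ is nontrivial because $w\neq0$. By Theorem \ref{traceless} and the symmetry of $\Theta(K)$, it suffices to treat $\frac{\pi}{2w}\leq\theta<\frac\pi2$. Then $w\geq2$, and $s=w\theta/\pi$ satisfies $\frac12\leq s<\frac w2$.

The pair $j=k=\lfloor w/2\rfloor$ has $\min(j+k,2w-j-k)\geq w-1>s$. The same inequality holds for $j=\lfloor(w-1)/2\rfloor$ and $k=j+1$. Therefore
\begin{equation}\label{positive}
N_1>0,\qquad\text{and}\qquad N_{-1}>0\ \text{ if }s>1.
\end{equation}

By Lemma \ref{extension}, we may assume that $\psi\notin\Theta(J)$. Then $\pi-\psi\notin\Theta(J)$ too. Theorem \ref{traceless}, applied to $J$, shows that $\psi\neq\frac\pi2$. In particular $s>\frac12$.

Take the path of Theorem \ref{path}. Let $\delta$ be the portion between its last visit to $\eta=0$ and its first subsequent visit to $\eta=\pi$. Let $\delta'$ be the image of $\delta$ under $(\tau,\eta)\mapsto(\pi-\tau,-\eta)$. By Lemma \ref{symmetry}, both paths lie in $R_J$, and all their points except possibly the initial ones have $\tau\in\Theta(J)$. Away from their initial points, they therefore miss the lines $\tau=\psi$ and $\tau=\pi-\psi$. Since $\psi\neq\frac\pi2$, at most one of the two initial points has $\tau=\psi$. So at least one of $\delta,\delta'$ misses the line $\tau=\psi$ entirely. We distinguish two cases.

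(1) Suppose $s>1$. A path that misses $\tau=\psi$ lies in $I_\epsilon\times\R$ for some $\epsilon$, and $N_\epsilon>0$ by \eqref{positive}. Proposition \ref{bend} applies.

(2) Suppose $\frac12<s\leq1$, so that $\psi=\pi s>\frac\pi2$. Apart from its initial point, $\delta$ lies in one of the regions
$$\tau<\pi-\psi,\qquad\pi-\psi<\tau<\psi,\qquad\tau>\psi.$$
In the first case $\delta\subset I_1\times\R$, and in the third case $\delta'\subset I_1\times\R$. In the second case both paths lie in $\tau\leq\psi$, and one that misses $\tau=\psi$ lies in $I_1\times\R$. Since $N_1>0$, Proposition \ref{bend} applies again.
\end{proof}

\subsection{Branched covers and other consequences}

\begin{proof}[Proof of Corollary \ref{covers}]
Let $G=\pi_1(S^3-K)$ and $k=\lceil d/4\rceil$. For $d\geq3$, the angle $\theta=k\pi/d$ lies in $[\frac\pi4,\frac\pi2)$. Theorem \ref{main} gives an irreducible $\rho:G\to SU(2)$ with meridian angle $\theta$, and $\rho(\mu^d)=(-1)^k$. Its projection to $SO(3)$ kills $\mu^d$. If this projection had abelian image, the image would be cyclic, since $H_1(G)=\Z$. Then $\rho$ would be abelian. This proves the first claim.

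Let $\ell:G\to\Z$ be the abelianization and $G_d=\ell^{-1}(d\Z)$. The representation
$$h\mapsto(-1)^{k\ell(h)/d}\rho(h)$$
of $G_d$ kills the $G$-conjugates of $\mu^d$, so it descends to $\pi_1(\Sigma_d(K))$. It is irreducible provided that $\rho(G_d)$ is non-abelian.

Suppose that $\rho(G_d)$ is abelian. It is not contained in $\{\pm1\}$, since the projection of $\rho(G)$ to $SO(3)$ is not cyclic. So it lies in a unique circle subgroup, which $\rho(G)$ normalizes. The elements of the normalizer outside the circle have angle $\frac\pi2$. Thus all conjugates of $\mu$ map into the circle. They generate $G$, which contradicts the irreducibility of $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fibered}]
Torus knots are covered by Example \ref{basic}. A nontrivial fibered knot $K$ that is neither hyperbolic nor a torus knot is a satellite. By taking an innermost companion torus, we may assume that its companion $J$ is hyperbolic or a torus knot. Since $K$ is fibered, $J$ is fibered and $w\neq0$ \cite{HMS}. If $w\geq2$, apply Theorem \ref{main}. If $w=1$, then $\theta\in\Theta(J)\subset\Theta(K)$ by Lemma \ref{extension}.
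\end{proof}

\begin{proof}[Proof of the claim in Example \ref{sharp}]
Let $\rho$ be a representation of the group of $K$ with meridian angle $\theta<\frac{\pi}{3w}$. A meridian disk of $V$ meets the cable in $w$ points, so $\mu_J$ is a product of $w$ meridians of $K$. The angle of $\rho(\mu_J)$ is therefore at most $w\theta<\frac\pi3$. By Example \ref{basic}, $\rho$ is abelian on the exterior of $J$. Its image there is generated by $\rho(\mu_J)$, and $\rho(\lambda_J)=1$. Hence the image of $\rho$ is a quotient of $\pi_1(W)/\langle\!\langle\lambda_J\rangle\!\rangle$. This is the group of the $(w,1)$-torus knot, which is the unknot. So $\rho$ is reducible.
\end{proof}

\end{document}
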